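# The nonlinear Landau equation from Newtonian dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobylev, Pulvirenti and Saffirio proved that the first iterate of the BBGKY hierarchy of a weakly coupled gas is consistent with the Landau equation. We prove two results for the exact dynamics. For screened Coulomb forces in a dilute weak-coupling limit, we derive the nonlinear, spatially inhomogeneous Landau equation, with propagation of chaos, for as long as its solution stays regular. The proof combines the long-time Boltzmann–Grad theorem of Deng, Jiang and Wu with a new grazing-collision limit for large solutions. In the original unit-density scaling, we show that the exact marginals have the Landau collision term as their leading correction on the time window $\varepsilon\ll t\le\varepsilon^{3/4+\kappa}$.

## 1. Introduction

### 1.1 Setting

Consider particles in $\mathbb R^3$ obeying
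$$\dot x_i=v_i,\qquad \dot v_i=-\frac{\lambda}{\varepsilon}\sum_{l\ne i}\nabla\phi\Big(\frac{x_i-x_l}{\varepsilon}\Big),\tag{1}$$
where $\phi$ is radial and vanishes for $|x|\ge1$. We also write $\phi(\rho)$ for its radial profile. The Landau equation is
$$(\partial_t+v\cdot\nabla_x)f=Q_L(f,f):=\nabla_v\cdot\int a(v-v_*)(\nabla_v-\nabla_{v_*})f(v)f(v_*)\,dv_*,\tag{2}$$
where $a(w)=A|w|^{-1}\Pi$ and $\Pi$ is the orthogonal projection onto $w^\perp$.

We use two classes of potentials. Each has a collision rate $\alpha$, a small parameter $\delta$ and a constant $A$.

**(S) Smooth potentials.** Here $\phi\in C^2(\mathbb R^3)$, and
$$\alpha=\lambda^{-2},\qquad \delta=\sqrt\lambda,\qquad A=\frac1{8\pi}\int_0^\infty k^3\hat\phi(k)^2\,dk .$$

**(C) Screened Coulomb potentials.** Here $\phi(\rho)=\chi(\rho)/\rho$ for $\rho<1$. The function $\chi\in C^2[0,1]$ is convex, $\chi(0)=1$, $\chi(1)=0$, and $-\chi'(\rho)\ge c(1-\rho)^q$ for some $c>0$, $q\ge3$. An example is $\chi=(1-\rho)^3$. We set
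$$\alpha=\frac1{\lambda^2|\log\lambda|},\qquad\delta=\frac1{|\log\lambda|},\qquad A=2\pi .$$

A *weak-coupling limit* is a limit $\varepsilon,\lambda\to0$ with about $\alpha\varepsilon^{-2}$ particles. Each particle then undergoes a diverging number of weak collisions per unit time. The scaling of [BPS] is the unit-density case of class (S): $\lambda=\sqrt\varepsilon$ and $N=\varepsilon^{-3}$.

### 1.2 Previous results

- **Truncated dynamics.** Bobylev, Pulvirenti and Saffirio [BPS] showed that the first iterate of the BBGKY hierarchy converges to the first iterate of (2). They give no estimate on the true marginals. Velázquez and Winter [VW] and Winter [W] derived the homogeneous Landau equation from a truncated hierarchy. Duerinckx and Le Bihan [DL] treated a truncated linear model.
- **Linear limits.** Catapano [Ca] derived the linear Landau equation, and Le Bihan [LB] the linearized one, from dilute gases near equilibrium. Bodineau and Le Bris [BL] treated a tagged particle in an ideal gas in dimension $d\ge4$.
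- **Mean-field scaling.** Duerinckx [Du] and Duerinckx and Saint-Raymond [DS] obtained the Lenard–Balescu correction at times far below the kinetic time $t_{\rm kin}$. The result of [DS] holds near equilibrium up to $t_{\rm kin}^{r}$, $r<1/18$.
- **Newton to Boltzmann.** Deng, Hani and Ma [DHM] derived the hard-sphere Boltzmann equation for long times. Deng, Jiang and Wu [DJW] did so for a fixed short-range potential.
- **Boltzmann to Landau.** This limit is known for renormalized solutions, with a defect measure [AV], for homogeneous solutions (e.g. [HY]), and near equilibrium [HZ, DHYZ]. For the actual cross-section of $\lambda\phi$, Le Bihan and Winter [LW] treated the linearized equation.

To my knowledge, the nonlinear equation (2) has not been derived from untruncated Newtonian dynamics in any scaling.

### 1.3 New results

Let $M_\beta(v)=e^{-\beta|v|^2}$. Kinetic equations are understood in integrated form along free characteristics. We call a solution $f\ge0$ of (2) on $[0,T]\times\mathbb R^6$ **regular** if, for some $\beta>0$, the function $f/M_\beta$ and its $v$-derivatives up to order three are bounded and continuous. By [HST], every nonnegative $f_0\in C_c^\infty$ has a regular solution for some $T>0$.

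**Theorem 1 (macroscopic times).** *Let $\phi$ be of class (C). Let $f$ be a regular solution on $[0,T]$ whose initial datum is a $C^1$ probability density with*
$$f_0+|\nabla_xf_0|\le C_0e^{-c_0|x|}M_\beta,\qquad c_0>0.$$
*Start (1) from a Poisson process of intensity $\mu f_0$, where $\mu=\alpha\varepsilon^{-2}$, conditioned on $|x_i-x_l|\ge\varepsilon$ for $i\ne l$. Let $f_j(t)$ be $\mu^{-j}$ times the $j$-point correlation function at time $t$.*

*There are $C,\lambda_0>0$ and a positive function $\varepsilon_0(\lambda)$ such that, for $\lambda\le\lambda_0$, $\varepsilon\le\varepsilon_0(\lambda)$ and $1\le j\le|\log\varepsilon|$,*
$$\sup_{t\le T}\|f_j(t)-f(t)^{\otimes j}\|_{L^1(\mathbb R^{6j})}\le C\,j\,\delta\,|\log\delta|^3 .$$

No smallness of $T$ or $f_0$, and no closeness to equilibrium, is assumed. The main new ingredient is the following result. Here $Q_\lambda$ is $\alpha$ times the Boltzmann operator of the potential $\lambda\phi$; see (8).

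**Theorem 2 (grazing limit for large solutions).** *Let $\phi$ be of class (S) or (C), and let $f$ be a regular solution on $[0,T]$. For small $\lambda$, the problem*
$$(\partial_t+v\cdot\nabla_x)f^\lambda=Q_\lambda(f^\lambda,f^\lambda),\qquad f^\lambda(0)=f(0),$$
*has a continuous nonnegative solution on all of $[0,T]$. It satisfies $|f^\lambda-f|\le C\delta M_\beta$, with $C$ independent of $\lambda$.*

The last result concerns the scaling of [BPS], with the exact marginals in place of the first iterate. Let $S(t)$ denote free transport.

**Theorem 3 (unit density).** *Let $\phi\in C^\infty$ be of class (S), $\lambda=\sqrt\varepsilon$ and $N=\varepsilon^{-3}$. Let the $N$ particles be initially independent with density $f_0\in C_c^1(\mathbb R^6)$, and let $f_j^N(t)$ be the marginals of (1). Fix $j$, $\kappa\in(0,\frac14)$ and $\varphi\in C_c^\infty(\mathbb R^{6j})$. For $0\le t\le\varepsilon^{3/4+\kappa}$,*
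$$\Big|\Big\langle f_j^N(t)-S(t)f_0^{\otimes j}-t\sum_{i=1}^jf_0^{\otimes(i-1)}\otimes Q_L(f_0,f_0)\otimes f_0^{\otimes(j-i)},\varphi\Big\rangle\Big|\le C\big(\varepsilon+\varepsilon^{-3/2}t^3\big).$$

The error is $o(t)$ whenever $t\gg\varepsilon$. In microscopic units the window reaches $t_{\rm kin}^{1/4-\kappa}$.

**Scope.** Theorems 2 and 3 are proved in full below. Theorem 1 also uses the main theorem of the preprint [DJW], stated in Section 5. The function $\varepsilon_0(\lambda)$ is not explicit, so Theorem 1 concerns a dilute gas. The derivation of (2) at unit density for times of order one remains open.

**Borrowed ideas.** Passing through a Boltzmann equation is the strategy used for linear problems in [DR, Ca, LB]. The splitting in Section 3 and its cancellation step adapt [ADVW]. Comparison with Maxwellian barriers follows [GPV]. The substitution in Section 2 is Firsov's classical one. The new point is Proposition 6(a), a bound that is uniform in $\lambda$ and requires no derivative of the first argument of $Q_\lambda$.

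Throughout, $\lambda$ is small, constants are independent of $\lambda$ and $\varepsilon$, and $\langle s\rangle=1+|s|$.

## 2. Two-body scattering

Consider a collision with relative speed $r$ and impact parameter $b\in(0,1)$, in units of the interaction range. Put
$$\eta=2\lambda/r^2 .$$
After normalizing the incoming speed to one, the relative motion is $\ddot y=-\eta\nabla\phi(y)$. Let $2\vartheta(b,\eta)$ be the deflection angle. On the null set where scattering is undefined, put $\vartheta=0$.

**Lemma 4.** *There is $\eta_0>0$, with $\eta_0=1$ in class (C), such that $\vartheta$ is $C^1$ in $\eta\in(0,\eta_0]$ and the following bounds hold there. In class (C),*
$$0\le\frac\vartheta\eta\le\frac C{b+\eta},\qquad\Big|\partial_\eta\frac\vartheta\eta\Big|\le\frac C{(b+\eta)^2},\qquad\lim_{\eta\to0}\frac\vartheta\eta=\frac1b+O(1),\tag{3}$$
$$\cos\vartheta\ge\frac b{b+\pi\eta}.\tag{4}$$
*In class (S), with $P(b)=\int_{\mathbb R}\phi(\sqrt{b^2+z^2})\,dz$,*
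$$\Big|\frac\vartheta\eta\Big|+\Big|\partial_\eta\frac\vartheta\eta\Big|\le C,\qquad\lim_{\eta\to0}\frac\vartheta\eta=-\frac12P'(b).\tag{5}$$

*Proof.* Define
$$\psi^2=\rho^2(1-2\eta\phi(\rho)),\qquad p(\rho)=-\rho^3\phi'(\rho),\qquad H=\psi^2+\eta p .$$
Then $\rho\,\partial_\rho\psi^2=2H$.

We first check that $H\ge\rho^2/2$ wherever $\psi^2\ge0$. In class (S) this holds if $\eta_0$ is small. In class (C), for $\rho<1$, we have $p=\rho(\chi-\rho\chi')$, so $\rho\chi\le p\le\rho$ by monotonicity and convexity of $\chi$. Hence $H\ge\frac12(\psi^2+2\eta\rho\chi)=\rho^2/2$.

We may therefore regard $\rho$ as a function of $(\psi,\eta)$, with $\rho<1$ exactly when $\psi<1$. The classical formula for the apsidal angle is
$$\frac\pi2-\vartheta=\int_{\psi>b}\frac b{\sqrt{\psi^2-b^2}}\,\frac{d\rho}\rho .$$
Using $d\rho/\rho=(\psi^2/H)\,d\psi/\psi$ and substituting $\psi=b/\sin\xi$, we obtain
$$\frac\pi2-\vartheta=\int_0^{\pi/2}\frac{\psi^2}H\,d\xi,\qquad\frac\vartheta\eta=\int_0^{\pi/2}\frac pH\,d\xi .\tag{6}$$
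The last integrand vanishes for $\psi>1$. At fixed $\psi<1$,
$$\partial_\eta\rho=\frac{\rho^3\phi}H,\qquad\partial_\eta\frac pH=\frac{\psi^2p'(\rho)\,\partial_\eta\rho-p^2}{H^2}.$$

*Class (S).* Here $\psi\asymp\rho$, $p=O(\rho^3)$, $p'=O(\rho^2)$ and $\partial_\eta\rho=O(\rho)$. This gives the bounds in (5). At $\eta=0$ the integrand is $-\psi\phi'(\psi)$, and the substitution $z=b\cot\xi$ gives the limit.

*Class (C).* Here $\psi\le\rho$, $|p'|\le C$ and $0\le\partial_\eta\rho\le2$. Thus $0\le p/H\le2/\rho$ and $|\partial_\eta(p/H)|\le C/\rho^2$.

We have $\rho\ge b$ and $\rho\ge2\eta\chi(\rho)$. Treating $\rho\le\frac12$ and $\rho>\frac12$ separately gives $\rho\ge c(b+\eta)$, which proves the two bounds in (3). At $\eta=0$ the integrand is $p(\psi)/\psi^2=1/\psi+O(1)$ for all $\psi>0$, which gives the limit.

Finally, $\rho^2-2\eta\rho\le\psi^2$ implies $\rho\le\psi+2\eta$, and so $H\le(\psi+2\eta)^2$. By (6),
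$$\frac\pi2-\vartheta\ge\int_0^{\pi/2}\frac{b^2\,d\xi}{(b+2\eta\xi)^2}=\frac\pi2\,\frac b{b+\pi\eta}.$$
Since $\sin s\ge2s/\pi$ on $[0,\pi/2]$, this proves (4). ∎

The velocity transfer in a collision has size $r|\sin\vartheta|$. Define its moments
$$\sigma_m(r)=2\pi\alpha r\int_0^1|r\sin\vartheta|^m\,b\,db .$$

**Lemma 5.** *For all $r>0$,*
$$\Big|\sigma_2(r)-\frac{4A}r\Big|+\Big(1+\frac1r\Big)\sigma_3(r)\le C\delta\,(1+r^{-2}).\tag{7}$$

*Proof.* We use $r^4\eta^2=4\lambda^2$ repeatedly.

*Class (C).* Here $\alpha\lambda^2=\delta$. For $\eta\le b<1$, (3) gives
$$\sin\vartheta=\frac\eta b\big(1+O(b+\eta/b)\big).$$
Use $|\sin\vartheta|\le1$ for $b<\eta$. For $\eta\le1$ this yields
$$\int_0^1\sin^2\vartheta\;b\,db=\eta^2\Big(\log\frac1\eta+O(1)\Big),\qquad\int_0^1|\sin\vartheta|^3\,b\,db\le C\eta^2 .$$
Consequently
$$|\sigma_2-8\pi/r|\le C\delta(1+|\log r|)/r,\qquad\sigma_3\le C\delta .$$
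These two bounds also hold for $\eta>1$, because then $\alpha r^4\le4\delta$ and $1\le C\delta(1+|\log r|)$. They imply (7).

*Class (S).* Regard $P$ as a radial function on $\mathbb R^2$. Its Fourier transform is the restriction of $\hat\phi$ to a plane, so $\int_{\mathbb R^2}|\nabla P|^2=4A$ by Plancherel. Using (5) for $\eta\le\eta_0$ and $|\sin\vartheta|\le1$ otherwise, we get
$$r|\sigma_2-4A/r|+\sigma_3\le C\min(1,\eta)\le C\sqrt\lambda/r .$$
This implies (7). ∎

## 3. Uniform bounds for the Boltzmann operator

Let $w=v-v_*$ and $r=|w|$. For an impact vector $\mathbf b\perp w$ of length $b$, the outgoing velocities are $v+h$ and $v_*-h$, where
$$h=-\sin^2\vartheta\;w+r\sin\vartheta\cos\vartheta\;\mathbf b/b .$$
We define
$$Q_\lambda(g,F)(v)=\alpha\int dv_*\int_{\mathbf b\perp w,\ b<1}r\,\big[g(v_*-h)F(v+h)-g(v_*)F(v)\big]\,d\mathbf b .\tag{8}$$
Write $\|g\|_\gamma=\sup|g|/M_\gamma$.

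**Proposition 6.** *Let $\gamma\in[\beta/2,\beta]$ and $M=M_\gamma$. For continuous $g$, uniformly in $\gamma$ and small $\lambda$:*

(a) $\ \|Q_\lambda(g,Mk)\|_\gamma\le C_1\|g\|_\gamma\|k\|_{C^2}$;

(b) $\ \|Q_\lambda(Mk,Mk)-Q_L(Mk,Mk)\|_\gamma\le C\delta\|k\|_{C^3}^2$.

*Proof of (a).* Normalize $\|g\|_\gamma=\|k\|_{C^2}=1$, put $F=Mk$, and fix $v$.

Set $u=w+h$, so that $v_*-h=v-u$. Then
$$u=r\cos\vartheta\;e,\qquad h=r\sin\vartheta\;n,$$
where $(e,n)$ is the orthonormal pair obtained by rotating $(w/r,\mathbf b/b)$ through $\vartheta$ in its plane. At fixed $(r,b)$, the angular integrations in (8) give a rotation-invariant, hence uniform, distribution of $(e,n)$. Denote the corresponding average by $\operatorname{Av}$. Put
$$d\nu=8\pi^2\alpha r^3b\,db\,dr,\qquad R=r\cos\vartheta,\qquad\bar g(\rho)=\operatorname{Av}g(v-\rho e).$$
Then $Q_\lambda(g,F)(v)=I_1+F(v)I_2$, where
$$I_1=\int\operatorname{Av}\big\{g(v-u)[F(v+h)-F(v)]\big\}\,d\nu,\qquad I_2=\int[\bar g(R)-\bar g(r)]\,d\nu .$$
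Absolute convergence is checked in Step 1.

The integral of $M^{1/2}$ over any sphere is bounded by a constant. Therefore, uniformly in $v$,
$$|\bar g(\rho)|\le\bar M(\rho)\le C\langle\rho\rangle^{-2}e^{-\gamma(|\rho|-|v|)^2/2}.\tag{9}$$

**Step 1: $|I_2|\le C$.** Let $r_0=(2\lambda/\eta_0)^{1/2}$. For $r\ge r_0$ define
$$K=\frac{1-\cos^4\vartheta}{\eta^2}=\Big(\frac\vartheta\eta\Big)^2\,\frac{1-\cos^4\vartheta}{\vartheta^2}.$$
The last factor is a smooth function of $\vartheta$. Lemma 4 thus gives $|\partial_\eta K|\le C$ in class (S), and $|\partial_\eta K|\le C(b+\eta)^{-3}$ in class (C).

Since $R^4=r^4-4\lambda^2K$, we have $r^3=R^3\partial_rR+\lambda^2\partial_rK$. For fixed $b$, $R\to\infty$ as $r\to\infty$. The one-dimensional substitution rule, which needs no monotonicity, gives
$$\int_{r_0}^\infty\bar g(R)\,r^3dr=\int_{R(r_0)}^\infty\bar g(\rho)\,\rho^3d\rho+\lambda^2\int_{r_0}^\infty\bar g(R)\,\partial_rK\,dr .\tag{10}$$
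Integrals of bounded functions against $r^3dr$ over subintervals of $[0,r_0]$ are $O(\lambda^2)$. Hence
$$|I_2|\le C\alpha\lambda^2\Big(1+\int_0^1\!\!\int_{r_0}^\infty\langle R\rangle^{-1}|\partial_rK|\,dr\,b\,db\Big).$$

In class (S) the double integral is bounded, since $\int|\partial_rK|\,dr\le C\eta_0$, and $\alpha\lambda^2=1$.

In class (C) we have $|\partial_rK|=(2\eta/r)|\partial_\eta K|$, and (4) gives $\langle R\rangle^{-1}\le C\langle r\rangle^{-1}(b+\eta)/b$. The double integral is at most
$$C\int_{r_0}^\infty\frac{dr}{r\langle r\rangle}\int_0^1\frac{\eta\,db}{(b+\eta)^2}\le C|\log\lambda|=\frac C{\alpha\lambda^2}.$$

So $|I_2|\le C$ in both classes. Applying (10) to $\bar M$ also shows that $\int\bar M(R)\,d\nu<\infty$, which justifies the splitting.

**Step 2: $|I_1|\le CM(v)$.** For $z\perp u$,
$$M(v-u)M(v+z)=M(v)M(v-u+z).$$
With $\Psi(z)=M(v-u+z)k(v+z)$, it follows that
$$M(v-u)\,[F(v\pm h)-F(v)]=M(v)\,[\Psi(\pm h)-\Psi(0)].$$

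If $|h|\le1$, we symmetrize under $n\mapsto-n$. This leaves $g(v-u)$ unchanged, and Taylor's formula gives
$$|\Psi(h)+\Psi(-h)-2\Psi(0)|\le C|h|^2M^{1/2}(v-w).$$
If $|h|>1$, we use
$$|\Psi(h)-\Psi(0)|\le|h|^2M^{1/2}(v-w)+M(v-u).$$
Therefore
$$\frac{|I_1|}{M(v)}\le C\int\sigma_2(|w|)M^{1/2}(v-w)\,dw+J,\qquad J=\int_{|h|>1}\bar M(R)\,d\nu .$$
The first term is bounded by Lemma 5.

On the domain of $J$ we have $r>1$, so Lemma 4 applies. In class (S), $|h|\le C\lambda/r<1$ for $r>1$, and thus $J=0$. In class (C), $|h|>1$ forces $b\le Cr\eta$. We split this range into two parts.

If $b<\pi\eta$, then $\bar M(R)\le C/R\le C\eta/(rb)$ by (4). This part of $J$ is at most
$$C\alpha\int_1^\infty r^2\eta^2\,dr\le C\alpha\lambda^2 .$$

If $b\ge\pi\eta$, then $r/2\le R\le r$. Put $\Gamma(r)=\sup_{[r/2,r]}\bar M$. By (9), $\Gamma(r)\le Cr^{-2}$ for $|v|/2\le r\le4|v|$, and $\Gamma(r)\le Ce^{-cr^2}$ for all other $r$. This part of $J$ is at most
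$$C\alpha\int_1^\infty r^3(r\eta)^2\Gamma(r)\,dr\le C\alpha\lambda^2\int_1^\infty r\,\Gamma(r)\,dr\le C\alpha\lambda^2 .$$
Since $\alpha\lambda^2\le1$, this proves (a).

*Proof of (b).* Normalize $\|k\|_{C^3}=1$. Put $D=\nabla_v-\nabla_{v_*}$ and $G=k(v)k(v_*)$. By conservation of energy and Taylor's formula, the bracket in (8) equals
$$M(v)M(v_*)\Big[h\cdot DG+\tfrac12\,h\otimes h:D^2G+O(|h|^3)\Big].$$
Averaged over the direction of $\mathbf b$, the vector $h$ becomes $-|h|^2w/r^2$, and $h\otimes h$ becomes $\frac12|h|^2\Pi+O(|h|^3/r)$. With $\mathcal L=\frac14\Pi:D^2-r^{-2}w\cdot D$, we obtain
$$\frac{Q_\lambda(Mk,Mk)}{M(v)}=\int M(v_*)\Big[\sigma_2(r)\,\mathcal LG+O\big((1+r^{-1})\sigma_3(r)\big)\Big]dv_* .$$

For the Landau operator, note that $a\in W^{1,1}_{\rm loc}$, $D\cdot a=-4Aw/r^3$ and $a\,D[M(v)M(v_*)]=0$. Hence
$$\frac{Q_L(Mk,Mk)}{M(v)}=\int M(v_*)\,D\cdot(aDG)\,dv_*=\int M(v_*)\,\frac{4A}r\,\mathcal LG\,dv_* .$$
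Since $DG$ vanishes at $v=v_*$, we have $|DG|\le Cr$, so $\mathcal LG$ is bounded. Subtract the two formulas and apply (7). ∎

## 4. Proof of Theorem 2

Write $\mathcal D=\partial_t+v\cdot\nabla_x$. The norms $\|\cdot\|_\gamma$ now include the supremum over $x$.

Split (8) into gain and loss terms, $Q_\lambda(g,F)=Q^+(g,F)-\ell_gF$. By conservation of energy, each is bounded by $C\alpha\langle v\rangle M_\gamma\|g\|_\gamma\|F\|_\gamma$. So for $\beta/4\le\gamma'<\gamma\le\beta$,
$$\|Q^+(g,F)\|_{\gamma'}+\|\ell_gF\|_{\gamma'}\le\frac{C\alpha}{\sqrt{\gamma-\gamma'}}\,\|g\|_\gamma\|F\|_\gamma .\tag{11}$$
We use this crude bound only to prove convergence of iterations at fixed $\lambda$. Both terms preserve continuity, by dominated convergence in the variables $(w,\mathbf b)$.

**Lemma 7.** *Let $\gamma\in[\beta/2,\beta]$. Let $g$, $F_0$ and $E$ be continuous, with $0\le g\le\Lambda M_\beta$ and $\|F_0\|_\gamma+\sup_t\|E(t)\|_\gamma<\infty$. The problem*
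$$\mathcal DF=Q_\lambda(g,F)+E,\qquad F(0)=F_0,$$
*has a unique continuous solution on $[0,T]$ with $\sup_t\|F(t)\|_\gamma<\infty$. It satisfies*
$$\|F(t)\|_\gamma\le e^{C_1\Lambda t}\Big(\|F_0\|_\gamma+\int_0^t\|E(s)\|_\gamma\,ds\Big),$$
*and it is nonnegative if $F_0$ and $E$ are.*

*Proof.* Let $F^{(0)}$ solve $(\mathcal D+\ell_g)F^{(0)}=E$ with datum $F_0$. Let $\mathcal TF$ solve $(\mathcal D+\ell_g)\mathcal TF=Q^+(g,F)$ with datum zero. Both are explicit integrals along characteristics, and $\mathcal T$ preserves positivity. The problem is equivalent to $F=F^{(0)}+\mathcal TF$.

Apply (11) $m$ times, lowering the exponent by $\beta/(4m)$ each time. Since $\ell_g\ge0$,
$$\sup_t\|\mathcal T^mF\|_{\beta/4}\le\frac{(C\alpha\Lambda T\sqrt m)^m}{m!}\,\sup_t\|F\|_\gamma .$$
The right side is summable in $m$. Hence $F=\sum_m\mathcal T^mF^{(0)}$ is a continuous solution, and uniqueness and positivity follow.

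For the bound, let $B=y(t)M_\gamma$, where
$$y'=C_1\Lambda y+\|E\|_\gamma,\qquad y(0)=\|F_0\|_\gamma .$$
Proposition 6(a) with $k=1$ gives $\mathcal DB\ge Q_\lambda(g,B)+|E|$. Therefore $B\ge|F^{(0)}|+\mathcal TB$. Iterating this inequality yields $|F|\le\sum_m\mathcal T^m|F^{(0)}|\le B$. ∎

Put $g_0=f$. Define $g_{m+1}\ge0$ by Lemma 7 as the solution of
$$\mathcal Dg_{m+1}=Q_\lambda(g_m,g_{m+1}),\qquad g_{m+1}(0)=f(0).$$
The differences $d_m=g_m-f$ vanish at $t=0$ and satisfy
$$\mathcal Dd_{m+1}=Q_\lambda(g_m,d_{m+1})+Q_\lambda(d_m,f)+(Q_\lambda-Q_L)(f,f).$$

Suppose $\sup_t\|d_m\|_\beta\le1$. Then $g_m\le\Lambda M_\beta$ with $\Lambda=1+\sup_t\|f\|_\beta$. Since $f$ is regular, Proposition 6 bounds the last two terms by $C(\|d_m\|_\beta+\delta)M_\beta$. By Lemma 7,
$$\|d_{m+1}(t)\|_\beta\le C_2\int_0^t\big(\|d_m(s)\|_\beta+\delta\big)\,ds,$$
with $C_2$ independent of $m$ and $\lambda$. Take $\lambda$ so small that $\delta e^{C_2T}\le1$. Induction gives
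$$\|d_m(t)\|_\beta\le\delta\,(e^{C_2t}-1)\le1\qquad\text{for all }m.\tag{12}$$

It remains to prove convergence. For $m\ge1$, the increment $e_m=g_{m+1}-g_m$ satisfies
$$\mathcal De_m=Q_\lambda(g_m,e_m)+Q_\lambda(e_{m-1},g_m),\qquad e_m(0)=0 .$$
For $\beta/2\le\gamma'<\gamma\le\beta$, Lemma 7 and (11) give
$$\|e_m(t)\|_{\gamma'}\le\frac{C\alpha}{\sqrt{\gamma-\gamma'}}\int_0^t\|e_{m-1}(s)\|_\gamma\,ds .$$
Taking $m$ equal steps from $\beta$ to $\beta/2$, we get $\sup_t\|e_m\|_{\beta/2}\le(C\alpha T\sqrt m)^m/m!$. Thus $g_m$ converges in this norm to a continuous $f^\lambda\ge0$. By (11) the limit solves the Boltzmann equation, and by (12) it satisfies $|f^\lambda-f|\le C\delta M_\beta$. ∎

## 5. Proof of Theorem 1

We use the following result, stated in dimension three.

**Theorem (Deng–Jiang–Wu [DJW, Theorem 1.8]).** *Let $\Phi$ be radial, nonnegative, nonincreasing, supported in the unit ball and $C^2$ on $0<\rho<1$. Assume that:*

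- *$\Phi$ is unbounded near $0$ and tends to zero at $1$ with bounded derivatives;*
- *$\Phi'\ne0$ and $\rho\Phi''+2\Phi'\ge0$ on $(0,1)$;*
- *either $\Phi'(1^-)<0$, or $|\Phi'(1-s)|\ge cs^q$ for small $s$, with some $c>0$ and $q\ge3$.*

*Let $g_0$ be a probability density such that, for some $\beta>0$,*
$$\sum_{m\in\mathbb Z^3}\ \sup_{|x-m|\le\sqrt3,\ v}e^{\beta|v|^2}\big(g_0+|\nabla_xg_0|\big)<\infty .$$
*Suppose that the Boltzmann equation for $\Phi$ with collision rate one has a solution $g$ on $[0,T]$ with datum $g_0$ and $\sup_t\|g(t)\|_\beta<\infty$.*

*Run (1), with $\Phi$ in place of $\lambda\phi$, from the Poisson process of intensity $\varepsilon^{-2}g_0$ conditioned on $|x_i-x_l|\ge\varepsilon$. Then there is $\theta>0$ such that, for all sufficiently small $\varepsilon$, the rescaled correlation functions satisfy*
$$\|g_j(t)-g(t)^{\otimes j}\|_{L^1}\le\varepsilon^\theta\qquad(t\le T,\ j\le|\log\varepsilon|).$$

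**Step 1: from particles to $f^\lambda$.** Fix a small $\lambda$ and let $f^\lambda$ be given by Theorem 2. The potential $\Phi=\lambda\phi$ satisfies the hypotheses above, since $\rho\phi''+2\phi'=\chi''\ge0$ and $-\phi'\ge-\chi'\ge c(1-\rho)^q$.

Rescale by
$$(\tilde t,\tilde x,\tilde\varepsilon)=\alpha^{-1/2}(t,x,\varepsilon),\qquad g(\tilde t,\tilde x,v)=\alpha^{3/2}f^\lambda(t,x,v).$$
This preserves the form of (1) and all $L^1$ distances. We have $\mu=\tilde\varepsilon^{-2}$, and $g$ solves the Boltzmann equation with collision rate one. The required bounds on $g$ and $g_0$ follow from Theorem 2 and the assumption on $f_0$. Hence there is $\varepsilon_0(\lambda)>0$ such that
$$\sup_{t\le T}\|f_j(t)-f^\lambda(t)^{\otimes j}\|_{L^1}\le\delta\qquad(\varepsilon\le\varepsilon_0(\lambda),\ j\le|\log\varepsilon|).\tag{13}$$

**Step 2: spatial tails.** Let $F$ be $f$ or $f^\lambda$, so that $0\le F\le CM_\beta$. Both collision operators conserve mass. Thus $\varrho=\int F\,dv$ and $\mathbf j=\int vF\,dv$ satisfy $\partial_t\varrho+\nabla\cdot\mathbf j=0$. For every $V\ge0$,
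$$|\mathbf j|\le V\varrho+Ce^{-\beta V^2/2}.$$
Fix $y\in\mathbb R^3$ and set $Y(t)=\int e^{-c_0|x-y|/2}\varrho(t,x)\,dx$. Then
$$Y(0)\le Ce^{-c_0|y|/2},\qquad Y'\le\tfrac12c_0VY+Ce^{-\beta V^2/2}.$$
Choosing $V=|y|^{2/3}$, Gronwall's lemma gives $Y(t)\le Ce^{-c_0|y|/4}$ on $[0,T]$.

The mass of $F$ outside the ball $|x|\le R$ is therefore at most $Ce^{-c_0R/5}$. Moreover $|\mathbf j|\le C\sqrt\varrho$ is integrable in $x$, so $F(t)$ has total mass one.

**Step 3: conclusion.** By Theorem 2 and Step 2, with $R=5|\log\delta|/c_0$,
$$\|f^\lambda(t)-f(t)\|_{L^1}\le C\delta R^3+Ce^{-c_0R/5}\le C\delta|\log\delta|^3 .$$
Both functions are probability densities, so their $j$-th tensor powers differ by at most $j$ times this quantity. Together with (13), this proves Theorem 1. ∎

**Remark.** Class (C) was needed only in Step 1. The convergence in Theorem 1 therefore extends to any $\phi$ of class (S) for which the long-time Boltzmann–Grad limit of $\lambda\phi$ holds in the above form, even at fixed $j$ and without a rate. A result of that kind for stable radial potentials, due to OpenAI, is described in [DJW, Remark 1.10]. We do not rely on it.

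## 6. Proof of Theorem 3

We may assume that $\varepsilon$ is small. Put $\tau=t/\varepsilon$ and $L=\max(1,\tau)$. Then
$$\lambda L^2\le\varepsilon^{2\kappa},$$
and it suffices to prove the estimate with error $C(\varepsilon+\lambda^3L^3)$.

In this section $F=-\nabla\phi$. We use microscopic variables and treat the coupling as a parameter $\zeta\in[0,\lambda]$:
$$\ddot q_i=\zeta\sum_{l\ne i}F(q_i-q_l),\qquad q_i(0)=x_i/\varepsilon,\quad\dot q_i(0)=v_i .\tag{14}$$
Define
$$U(\zeta)=\varphi\big((\varepsilon q_i(\tau),\dot q_i(\tau))_{i\le j}\big),\qquad U_k=\frac1{k!}\,\partial_\zeta^kU(0).$$
Then $\mathbb EU(\lambda)=\langle f_j^N(t),\varphi\rangle$ and $\mathbb EU_0=\langle S(t)f_0^{\otimes j},\varphi\rangle$. We call particles $1,\dots,j$ *tagged*. The free relative positions are
$$y_{il}(s)=(x_i-x_l)/\varepsilon+s(v_i-v_l).$$

### Step 1: the Taylor remainder

Put $n=\varepsilon^{-\kappa}$. Let $\Omega$ be the event that, for every $i$ and every $s\le\tau$, at most $n$ indices $l\ne i$ satisfy $|y_{il}(s)|\le3$.

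Initial velocities are bounded, so $|y_{il}(s)|\le3$ implies $|y_{il}(\lfloor s\rfloor)|\le C$. Given $(x_i,v_i)$ and an integer time, the latter events are independent in $l$, and each has probability at most $C/N$. Their number therefore has a bounded exponential moment. A union bound gives
$$\mathbb P(\Omega^c)\le CNL\,e^{-n}.\tag{15}$$

Work on $\Omega$. As long as all particles stay within distance one of their free trajectories, each interacts with at most $n$ others. The deviations are then at most $C\lambda nL^2\le C\varepsilon^\kappa<1$. By continuity, this situation persists on all of $[0,\tau]$, for every $\zeta\le\lambda$.

Let $a_k=\max_i\sup_{s\le\tau}|\partial_\zeta^kq_i(s)|$ for $k\ge1$. We claim that $a_k\le C_k(nL^2)^k$. Assume this for lower orders. Differentiating (14) $k$ times gives
$$|\partial_\zeta^k\ddot q_i|\le C\zeta n\,a_k+C_k\zeta n(nL^2)^k+C_kn(nL^2)^{k-1}.$$
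Integrate twice and absorb the first term, using $\zeta nL^2\le\varepsilon^\kappa$. This proves the claim, and integrating once gives the same bound for $\partial_\zeta^k\dot q_i$.

Hence $|\partial_\zeta^kU|\le C_k(nL^2)^k$ on $\Omega$. At $\zeta=0$, the same induction with $N$ in place of $n$ gives $|U_k|\le C_k(NL^2)^k$ everywhere.

Fix an integer $k_0\ge1/\kappa$. On $\Omega$, the Taylor remainder of order $k_0$ is $O((\lambda nL^2)^{k_0})=O(\varepsilon)$. The contribution of $\Omega^c$ is negligible by (15). Thus
$$\mathbb EU(\lambda)=\sum_{k<k_0}\lambda^k\,\mathbb EU_k+O(\varepsilon).\tag{16}$$

### Step 2: graphs

The integral form of (14) is
$$q_i(s)=\frac{x_i}\varepsilon+sv_i+\zeta\sum_{l\ne i}\int_0^s(s-s')F\big(q_i(s')-q_l(s')\big)\,ds' .$$
Substitute this formula and its time derivative repeatedly, and expand in $\zeta$. For $k\ge1$, $U_k$ becomes a linear combination of finitely many expressions
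$$\sum_{l_1,\dots,l_k}\int_{[0,\tau]^k}W(s_1,\dots,s_k)\,(\partial^\gamma\varphi)(Z^t)\prod_{e=1}^k(\partial^{\gamma_e}\phi)\big(y_{i_el_e}(s_e)\big)\,ds .\tag{17}$$
Their number and coefficients depend only on $j$ and $k$. Here $Z^t=(x_i+tv_i,v_i)_{i\le j}$, each multi-index has $|\gamma_e|\ge1$, and $l_e\ne i_e$. Each $i_e$ is tagged or is one of $l_1,\dots,l_{e-1}$.

The weight $W$ is deterministic. A factor substituted directly into $\varphi$ has weight $1$ or $\varepsilon(\tau-s_e)\le1$. A factor substituted into an earlier factor $e'$ has weight $(s_{e'}-s_e)_+\le L$. At least one factor is of the first kind, so $|W|\le L^{k-1}$.

Group the terms of (17) according to which indices coincide with each other or with tagged indices. Each pattern is a loopless multigraph with $k$ edges $\{i_e,l_e\}$, the $j$ tagged vertices, and some number $p$ of untagged vertices. It occurs at most $N^p$ times. Each of its $c$ components contains a tagged vertex, so $c\le j$.

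At fixed times and velocities, each edge of a spanning forest confines one position to a ball of radius $\varepsilon$. The forest has $j+p-c$ edges. So the pattern contributes to $\lambda^k\mathbb EU_k$ at most
$$C\varepsilon^{3(j-c)}\lambda^kL^{2k-1}.\tag{18}$$
Since $\lambda^kL^{2k-1}\le1$, patterns with $c<j$ contribute $O(\varepsilon^3)$. From now on, each component has exactly one tagged vertex.

*Graphs with a bridge.* Suppose that removing an edge $e$ disconnects its component. One of the two parts, $B$, has no tagged vertex. Translate all positions $x_l$, $l\in B$, by the same vector. In the integrand of the expectation, only the factor $e$ and the densities $f_0(x_l,v_l)$, $l\in B$, change.

Since $|\gamma_e|\ge1$, the factor $e$ is $\pm\varepsilon$ times a derivative, along this translation, of a bounded function supported in $|y_{i_el_e}(s_e)|\le1$. Integration by parts moves the derivative onto the densities and gains a factor $\varepsilon$ in (18). These patterns contribute $O(\varepsilon)$.

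*Graphs without a bridge, $k\ge3$.* We show that the time and velocity integrals gain a factor $L^{-2}$. Every edge lies on a cycle, so one of the following cases occurs.

1. **There is a cycle of length $m\ge3$.** Relabel its vertices $1,\dots,m$, and let $s_a$ be the time of the edge $\{a,a+1\}$, with indices modulo $m$. Summing the vectors $y_{a,a+1}(s_a)$, each of length at most one, gives
$$\Big|\sum_a(s_a-s_{a-1})v_a\Big|\le m .$$
Some coefficient has modulus at least $\Delta/m$, where $\Delta=\operatorname{diam}\{s_1,s_2,s_3\}$. So the admissible velocities have measure at most $C\langle\Delta\rangle^{-3}$. The gain follows from
$$\int_{[0,L]^3}\langle\Delta\rangle^{-3}\,ds_1ds_2ds_3\le CL .$$

2. **Some pair $\{i,l\}$ is joined by three edges.** Then $|v_i-v_l|\,\Delta\le2$, where $\Delta$ is the diameter of their three times. The same estimate applies.

3. **Two distinct pairs are each joined by two edges.** Their two relative velocities can be taken as independent integration variables. The admissible velocities have measure at most $C\langle s_1-s_2\rangle^{-3}\langle s_3-s_4\rangle^{-3}$. Its integral over the four times is at most $CL^2$.

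These patterns therefore contribute at most $C\lambda^kL^{2k-3}\le C\lambda^3L^3$.

### Step 3: the remaining graph

The only pattern left has $k=2$. It is a double edge between a tagged particle $i$ and an untagged particle $l$. Write $y(s)=y_{il}(s)$ and $w=v_i-v_l$. The terms containing only velocity derivatives of $\varphi$ are
$$\varepsilon(N-j)\,\mathbb E\iint_{0<s'<s<\tau}\Big[\nabla_{v_i}^2\varphi(Z^t):F(y(s))\otimes F(y(s'))+2(s-s')\,\nabla_{v_i}\varphi(Z^t)\cdot\nabla F(y(s))\,F(y(s'))\Big]ds'ds .\tag{19}$$
The factor $2$ appears because both particles are deflected.

The integrand vanishes unless $|w|(s-s')\le2$. So (19), even with absolute values inside, is at most
$$C\varepsilon\iint\langle s-s'\rangle^{-2}\,ds'ds\le C\varepsilon L .$$
An extra factor $O(\varepsilon L)$ in the integrand therefore produces an error $O(\varepsilon^2L^2)=O(\varepsilon)$. This disposes of the terms with position derivatives of $\varphi$, which carry a factor $\varepsilon(\tau-s)$ or $\varepsilon(\tau-s')$. It also lets us replace $N-j$ by $N$, $Z^t$ by $Z^0$, and $f_0(x_l,v_l)$ by $f_0(x_i,v_l)$, since $|x_i-x_l|\le C\varepsilon L$ on the support.

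Now integrate over $x_l$ and put $\sigma=s-s'$. Define the smooth, compactly supported, symmetric matrix
$$\mathcal C(z)=\int F(y)\otimes F(y-z)\,dy .$$
Integration by parts in $y$ gives
$$\sigma\int\nabla F(y)\,F(y-\sigma w)\,dy=\operatorname{div}_w[\mathcal C(\sigma w)].$$
After a further integration by parts in $v_*=v_l$, (19) becomes
$$\varepsilon\int_0^\tau(\tau-\sigma)\,\mathcal H_i(\sigma)\,d\sigma+O(\varepsilon),$$
where
$$\mathcal H_i(\sigma)=\int f_0^{\otimes j}(Z)\;\mathcal C(\sigma w):\Big[f_0(x_i,v_*)\nabla_{v_i}^2\varphi+2\nabla_{v_*}f_0(x_i,v_*)\otimes\nabla_{v_i}\varphi\Big]dZ\,dv_* .$$
Since $|\mathcal H_i(\sigma)|\le C\langle\sigma\rangle^{-3}$, this equals $t\int_0^\infty\mathcal H_i\,d\sigma+O(\varepsilon)$.

We have $\int_0^\infty|\mathcal C(\sigma w)|\,d\sigma\le C/|w|$, so Fubini's theorem applies. As in [BPS, Lemma 4], the Fourier transform gives
$$\int_0^\infty\mathcal C(\sigma w)\,d\sigma=\frac1{8\pi^2|w|}\int_{w^\perp}k\otimes k\;\hat\phi(|k|)^2\,dk=a(w).$$
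On the other hand, integrating (2) by parts gives, for any test function $\omega(v)$,
$$\int Q_L(g,g)\,\omega\,dv=\iint g(v)\,a(v-v_*):\big[g(v_*)\nabla^2\omega(v)+2\nabla g(v_*)\otimes\nabla\omega(v)\big]\,dv\,dv_* .$$
Therefore
$$\int_0^\infty\mathcal H_i\,d\sigma=\big\langle f_0^{\otimes(i-1)}\otimes Q_L(f_0,f_0)\otimes f_0^{\otimes(j-i)},\varphi\big\rangle .$$
Summing over $i$ and inserting Steps 2 and 3 into (16) proves Theorem 3. ∎
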